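# Preferred States of Decoherence at Any System–Environment Coupling: Exact Basis and Sharp Existence Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Preferred (pointer) states (PS) at intermediate system–environment coupling have been observed numerically for a qubit that interacts, through a second qubit, with a chaotic rotor. We solve this problem rigorously when the rotor propagator is modeled by one fixed random unitary matrix of large dimension $N$. The pointer basis is obtained in closed form at every nonzero system–environment coupling. Its existence is decided by the coupling $\lambda$ inside the environment: in the range $N^{-1/2+\delta}\le\lambda\le1$, PS exist if and only if $\lambda\ll N^{-1/4}$, and the crossover function is found exactly. The formula accounts for the numerical success of the earlier rule of maximizing $\|\Delta H\|$, and shows that the rule fails in general. These results follow from a theorem on the infinite-time state of any finite system coupled to such an environment.

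*Introduction* — Decoherence removes superpositions in a particular basis, that of the preferred states [1]. A theory of decoherence should therefore say when such a basis exists and which basis it is. Two limits are well understood. Weak coupling selects the eigenstates of the self-Hamiltonian [2], and strong coupling selects those of the interaction [1].

Wang, He and Gong [3] examined the region between these limits in a model with very few degrees of freedom. Their simulations showed that the eigenbasis of the reduced density matrix (RDM) settles near a fixed basis, which rotates continuously with the coupling. The basis disappears when the environment is strongly coupled internally. They also proposed, without proof, that it maximizes a certain norm $\|\Delta H\|$.

Later work showed that a stationary RDM commutes with a renormalized self-Hamiltonian, assuming either random expansion coefficients [4] or the eigenstate thermalization hypothesis [5]. Reference [4] also noted that a basis is visible only if population differences exceed fluctuations of order $N^{-1/2}$. These arguments leave the populations undetermined. In the model of Ref. [3] the populations decide both the existence and the direction of the PS. General equilibration theorems [6] bound the fluctuations but do not evaluate the mean.

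The missing quantity is a finite-size memory of the initial state. Such memory has been calculated, at the level of theoretical physics, for a spin or a level coupled to a finite bath [7] and for chaotic wave packets [8]. It is tied to the Feingold–Peres prediction for diagonal matrix elements [9]. Circuits with the geometry considered here have been solved at finite times for an infinite bath [10], where this memory vanishes.

Here we take the infinite-time limit first and determine both the memory and the fluctuations, for a single typical environment. Neither eigenstate thermalization nor a master equation is assumed. This gives an exact existence criterion and an exact pointer basis. Complete proofs are in the Supplementary Materials.

*Identifying PS from the motion of the RDM* — We use the criterion of Ref. [3]. Let $\mathbf r(t)$ be the Bloch vector of a qubit $S$, and let a unit vector $\mathbf n$ label a fixed basis. The time-averaged distance between this basis and the eigenbasis of the RDM is

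$$d(\mathbf n)=\overline{\tfrac12\bigl(1-|\mathbf n\cdot\mathbf r(t)|/|\mathbf r(t)|\bigr)} .\tag{1}$$

The bar is the average over the limiting time distribution at fixed $N$. We say that PS exist if $\min_{\mathbf n}d(\mathbf n)\to0$ as $N\to\infty$. An isotropically wandering eigenbasis has $d=1/4$ for every $\mathbf n$.

*Model* — A small part $\mathbb C^m$, which contains $S$, is coupled to a part $B=\mathbb C^N$. Put $D=mN$. One period of the evolution is

$$U=(1\otimes V)\,W ,$$

where $W$ is any deterministic unitary and $V$ is Haar distributed on $U(N)$. The matrix $V$ is drawn once and reused in every period. The initial state is $|s\rangle\otimes|\varphi_0\rangle$, with $\varphi_0$ an independent uniformly random unit vector. Let $\rho(t)$ be the state of the small part and $\rho_0=|s\rangle\langle s|$.

For small matrices write $\langle X,Y\rangle=\mathrm{tr}\,X^\dagger Y$ and $|X|^2=\langle X,X\rangle$. Define the one-step channel

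$$\Phi X=N^{-1}\mathrm{Tr}_B\,[W(X\otimes1)W^\dagger].\tag{2}$$

Fix $m$, $\kappa$ and $0<\delta<1$. We assume that all traceless $X$ satisfy

$$|\langle X,\Phi X\rangle|\le(1-g)|X|^2,\qquad |\mathrm{Im}\langle X,\Phi X\rangle|\le\kappa\,\mathrm{Re}\langle X,(1-\Phi)X\rangle ,\tag{3}$$

for some $g=g_N\ge N^{-1+\delta}$. Thus the relaxation rate may be almost as small as the level spacing. On traceless matrices set

$$G=(1-\Phi)^{-1}+(1-\Phi^*)^{-1}-1 .$$

Let $U\psi_a=e^{i\theta_a}\psi_a$ and $O_{ab}=\langle\psi_a,(O\otimes1)\psi_b\rangle$. All limits and error terms in the theorems hold in probability over $(V,\varphi_0)$ as $N\to\infty$.

**Theorem 1.** *Assume (3), and let $O$ be a fixed traceless Hermitian matrix.*

*(a) The diagonal elements obey $\sum_aO_{aa}^2=\langle O,GO\rangle/m+o(1/g)$.*

*(b) The infinite-time average is*

$$\bar\rho=\frac1m+\frac1D\,G\Bigl(\rho_0-\frac1m\Bigr)+o\Bigl(\frac1{Ng}\Bigr)+O\Bigl(\frac1{N\sqrt g}\Bigr).\tag{4}$$

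*(c) The time distribution of $\sqrt D\,\langle O,\rho(t)-\bar\rho\rangle$ converges to a centered Gaussian of variance $|O|^2/m$.*

Part (a) is the Feingold–Peres formula for this ensemble. Parts (b) and (c) settle the existence of PS.

**Theorem 2.** *Assume (3), let $S$ be a qubit factor of $\mathbb C^m$, and put $\mu=\sqrt D\,|\bar{\mathbf r}|$, with $\bar{\mathbf r}$ the Bloch vector of $S$ in the state $\bar\rho$. Then*

$$\min_{\mathbf n}d(\mathbf n)=\frac{1-e^{-\mu^2/2}}{2\mu^2}+o(1),\tag{5}$$

*and $\mathbf n\parallel\bar{\mathbf r}$ attains the minimum up to $o(1)$. If $g\sqrt N\to\infty$, then $d(\mathbf n)\to1/4$ for every $\mathbf n$.*

We now specialize to the model of Ref. [3]. The small part consists of $S$ and a second qubit $A$, and

$$H=\mathbf h\cdot\boldsymbol\sigma^S+\varepsilon\,\sigma_z^S\sigma_z^A+\omega_A\sigma_x^A,\qquad W=e^{-iTH}e^{-i\lambda\sigma_z^A\cos\gamma}.$$

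Here $\mathbf h=(\omega_x,0,\omega_z)$, and $\gamma$ has the eigenvalues $2\pi j/N$ with $N$ even. The only change from Ref. [3] is that $V$ replaces the rotor propagator.

We keep $H$ and $T$ fixed, with $\varepsilon\omega_x\omega_A\neq0$. We require that $e^{-iTH}$ have four distinct eigenvalues and nonzero trace. For each $H$ this excludes only a discrete set of $T$. Define

$$\mathbf w=\frac{(\omega_A^2-|\mathbf h|^2)\,\mathbf h+\varepsilon^2\omega_z\hat{\mathbf z}}{\varepsilon\omega_x},\qquad
F=\mathbf w\cdot\boldsymbol\sigma^S+(\omega_z\sigma_x^S-\omega_x\sigma_z^S)\sigma_z^A-\omega_A\sigma_y^S\sigma_y^A,$$

$$\mathbf v=\langle s|H|s\rangle\,\mathbf h+\langle s|F|s\rangle\,\mathbf w .\tag{6}$$

**Theorem 3.** *Let $N^{-1/2+\delta}\le\lambda\le1$ and $\mathbf v\ne0$. Then (5) holds with*

$$\mu=\frac{|\mathbf v|}{\omega_A^2\,\lambda^2\sqrt N}.\tag{7}$$

*Hence PS exist if and only if $\lambda N^{1/4}\to0$, and they are then the eigenstates of $\mathbf v\cdot\boldsymbol\sigma^S$. Whenever $\lambda\to0$, one has $\bar{\mathbf r}=[\mathbf v+o(1)]/(2N\lambda^2\omega_A^2)$.*

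The exponent $1/4$ does not depend on $\varepsilon$, so intermediate system–environment coupling is no obstacle to PS. For the dimension $N=4096$ of Ref. [3], $N^{-1/4}=0.125$. That work found PS at $\lambda=0.1$ and lost them at $\lambda=1$, where $d$ reached $0.25$. Both observations are consistent with Theorem 3.

*Theoretical insights* — The threshold has a simple origin. The memory in Eq. (4) is the relaxation time $1/g\sim\lambda^{-2}$ divided by the Heisenberg time $D$. The temporal noise is $D^{-1/2}$. The two are comparable when $\lambda^2\sim N^{-1/2}$. In the pointer regime the population difference is small, but it is much larger than the off-diagonal elements, as the criterion of Ref. [3] requires.

Equation (6) also tests the $\|\Delta H\|$ rule. Take the initial states of Ref. [3], with $S$ at Bloch vector $\mathbf r_0$ and $A$ in an eigenstate of $\sigma_x^A$. Then

$$\mathbf v=(\mathbf h\mathbf h^{\mathsf T}+\mathbf w\mathbf w^{\mathsf T})\,\mathbf r_0\pm\omega_A\mathbf h .\tag{8}$$

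For $\omega_z\neq0$ and generic $\mathbf r_0$, the axis moves continuously from $\mathbf h$ as $\varepsilon\to0$ to $\hat{\mathbf z}$ as $\varepsilon\to\infty$. Since $|\mathbf h\times\mathbf w|=|\varepsilon\omega_z|$, the matrix in (8) has rank two. The pointer basis therefore depends on the initial state, and no rule based on the Hamiltonian alone can be exact.

The rule of Ref. [3] maximizes $\|\Delta H\|^2\propto(\mathbf n\cdot\mathbf h)^2+\varepsilon^2n_z^2$. Its axis, and the leading eigenvector of the matrix in (8), make angles $\phi$ with $\hat{\mathbf z}$ given by

$$\cot2\phi=\frac{\omega_z^2-\omega_x^2+\chi\,\varepsilon^2}{2\omega_x\omega_z}.$$

The rule corresponds to $\chi=1$. The exact matrix gives, with $\beta=\omega_A^2-|\mathbf h|^2$,

$$\chi=\frac{\beta|\mathbf h|^2+\varepsilon^2\omega_z^2}{\beta^2+\varepsilon^2(\beta+\omega_x^2)} .\tag{9}$$

Reference [3] used $(\omega_x,\omega_z,\omega_A)=(0.5,1,1.5)$ in units of $10^3$. In those units $\chi=(1.25+\varepsilon^2)/(1+1.25\,\varepsilon^2)$, which stays between $0.8$ and $1.25$. The smaller nonzero eigenvalue of the matrix is also below one percent of the larger, for all $\varepsilon$. For these parameters, then, the axis depends only weakly on a typical initial state and lies close to that of the rule.

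For other parameters the rule can be wrong by a right angle. If $\omega_z=0$, both $\mathbf h$ and $\mathbf w$ point along $\hat{\mathbf x}$. The pointer axis is then $\hat{\mathbf x}$ for every $\varepsilon$, whereas the rule predicts $\hat{\mathbf z}$ once $|\varepsilon|>|\omega_x|$.

*Conclusion* — For a finite random-matrix environment, PS exist at any nonzero system–environment coupling, provided that the relaxation rate is small compared with $N^{-1/2}$. Their axis and their stability are given by Eqs. (5)–(7). The theorems do not cover rates below $N^{-1+\delta}$. Nor do they cover the deterministic kicked rotor itself, whose symmetries are expected to change the constant in Eq. (7).

## Supplementary Materials I: Averages of characteristic polynomials

Constants $C,c>0$ do not depend on $N$. The symbols $\|\cdot\|$ and $\|\cdot\|_2$ denote the operator and Hilbert–Schmidt norms. Identity tensor factors are omitted. In Parts I–IV the letter $A$ denotes an operator. Put

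$$L=(\log N)^5,\qquad \eta=e^{-\sqrt{\log N}} .$$

Then $L^p\eta^c\to0$ and $\eta^{-p}N^{-c}\to0$ for all fixed $p,c>0$.

For a contraction $A$ on $\mathbb C^n\otimes\mathbb C^N$, with $n$ fixed, let $\mathcal K(A)=\mathbb E|\det(1-VA)|^2$. The next lemma is a form of the color–flavor transformation [11].

**Lemma 1.** *There is $w_N\le(N+1)^{n^2}$ such that $\mathcal K(A)\le w_N$ for all contractions. For unitary $\mathbf W$,*

$$\mathcal K(\mathbf W)=w_N\int f(\Pi)\,d\Pi,\qquad f(\Pi)=\frac{\det\bigl[\Pi(1_2\otimes\mathbf W)\Pi\bigr]}{\det\mathbf W}.$$

*Here $\Pi$ runs over rank-$n$ projections on $\mathbb C^2\otimes\mathbb C^n$ with the invariant probability measure. The numerator is the determinant on $\mathrm{ran}\,\Pi\otimes\mathbb C^N$.*

*Proof.* For $\mathbf U=V\mathbf W$,

$$|\det(1-\mathbf U)|^2=\frac{(-1)^{nN}\sum_p(-1)^p\,\mathrm{tr}\wedge^p(1_2\otimes\mathbf U)}{(\det V)^n\det\mathbf W}.$$

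Averaging $(\det V)^{-n}\wedge V$ gives the projection onto the subspace of $\wedge(\mathbb C^{2n}\otimes\mathbb C^N)$ on which $U(N)$ acts by $\det^n$. This subspace has degree $nN$. By skew Howe duality [12], it is the irreducible $U(2n)$-module of highest weight $(N^n,0^n)$. Weyl's formula gives its dimension $w_N\le(N+1)^{n^2}$.

The subspace contains the unit vectors $|\Pi\rangle=\wedge^{nN}(\mathrm{ran}\,\Pi\otimes\mathbb C^N)$. By Schur's lemma the projection equals $w_N\int|\Pi\rangle\langle\Pi|\,d\Pi$, which proves the formula.

Since $|f|\le1$, the bound holds for unitaries. For a contraction, the determinant is affine in each singular value. Hence $\mathcal K$ is convex in each of them on $[-1,1]$, and its maximum is attained at a unitary. ∎

Now let $k\in\{1,2\}$ and $n=km$, and let $P_j$ project onto the $j$th copy of $\mathbb C^m$. Let $\mathcal M$ be the space of $n\times n$ matrices with $\mathrm{tr}\,P_jX=0$ for all $j$.

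Suppose the unitary $\mathbf W$ commutes with the $P_j$, and define its channel $\boldsymbol\Phi$ as in (2). Then $\boldsymbol\Phi$ and $\boldsymbol\Phi^*$ are contractions. They fix the $P_j$ and preserve $\mathcal M$ and each $m\times m$ block. Put

$$q(X)=\mathrm{Re}\langle X,(1-\boldsymbol\Phi)X\rangle=\frac{\|[\mathbf W,X]\|_2^2}{2N}.$$

**Lemma 2.** *Suppose that on $\mathcal M$*

$$q(X)\ge cN^{-1+\delta}|X|^2,\qquad|\mathrm{Im}\langle X,\boldsymbol\Phi X\rangle|\le C\eta^{-1}q(X),$$

*and that $q(X)\ge c\eta|X|^2$ on the off-diagonal blocks. Then, uniformly in $\mathbf W$,*

$$\mathcal K(\mathbf W)=(1+o(1))\,\frac{c_N}{\det_{\mathcal M}(1-\boldsymbol\Phi)},$$

*where $c_N>0$ does not depend on $\mathbf W$.*

*Proof.* Let $\hat q(\Pi)$ be the sum of $q$ over the four $n\times n$ blocks of $\Pi$. With $A=(1-\Pi)(1_2\otimes\mathbf W)\Pi$ we have $|f|^2=\det(1-A^\dagger A)$ and $\mathrm{tr}A^\dagger A=N\hat q(\Pi)$. Hence

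$$|f|\le e^{-N\hat q/2}.\tag{10}$$

The zeros of $\hat q$ are the projections $\sum_jp_j\otimes P_j$ of rank $n$. They form the manifold $\mathcal S=(\mathbb{CP}^1)^k$, on which each $p_j$ has rank one, together with the two points $1_2\otimes P_j$ when $k=2$.

Outside fixed small neighborhoods of these sets, compactness and (10) give $|f|\le e^{-cN^\delta}$. Near an isolated point, $\hat q\ge c\eta\,\mathrm{dist}^2$, so that point contributes $O((N\eta)^{-n^2})$.

The group $U(2)^k$ preserves $f$ and acts transitively on $\mathcal S$. Near $\Pi_0=|1\rangle\langle1|\otimes1\in\mathcal S$, write $\mathrm{ran}\,\Pi$ as the graph of an $n\times n$ matrix $Z$. The space $\mathcal M$ is a normal slice to $\mathcal S$. The integral near $\mathcal S$ is therefore $\int f(Z)j(Z)\,dZ$ over a fixed small ball in $\mathcal M$, with $j$ smooth, positive and independent of $N$ and $\mathbf W$.

Put $Y=Z(1+Z^\dagger Z)^{-1}$, which is a block of $\Pi$. Then

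$$f(Z)=\det\bigl[1+Y^\dagger(\mathbf WZ\mathbf W^\dagger-Z)\bigr],\qquad
\log f=-N\langle Y,(1-\boldsymbol\Phi)Z\rangle+O\bigl(N|Z|^2q(Z)\bigr).$$

The Leibniz rule for commutators gives $q(Y-Z)\le C|Z|^4q(Z)$. The hypothesis on the imaginary part gives

$$|\langle X',(1-\boldsymbol\Phi)X\rangle|\le C\eta^{-1}\sqrt{q(X')q(X)} .$$

It follows that $\hat q\ge cq(Z)$ and

$$\log f=-N\langle Z,(1-\boldsymbol\Phi)Z\rangle+O\bigl(\eta^{-1}N|Z|^2q(Z)\bigr).$$

By (10), the region $Nq(Z)>(\log N)^2$ contributes less than any power of $1/N$. In the remaining region $|Z|^2\le CN^{-\delta}(\log N)^2$. There the last error term and $j(Z)-j(0)$ are both $O(N^{-c})$.

The Gaussian integral equals $(\pi/N)^{n^2-k}/\det_{\mathcal M}(1-\boldsymbol\Phi)$. The integral of its modulus is larger by a factor of at most $C\eta^{-n^2}$, so the relative error tends to zero. Finally, the main term is at least $cN^{-n^2+k}$, which dominates the isolated points. ∎

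We shall use one more identity twice. Let $K\subset\mathbb C^N$ be a subspace, and let $\tilde V$ be a unitary acting only on $K^\perp$. Split a contraction $A$ into blocks $A_{ij}$ according to $(\mathbb C^n\otimes K)\oplus(\mathbb C^n\otimes K^\perp)$. If $1-A_{11}$ is invertible, then

$$\det(1-\tilde VA)=\det(1-A_{11})\det(1-\tilde VA_{\rm eff}),\qquad A_{\rm eff}=A_{22}+A_{21}(1-A_{11})^{-1}A_{12}.\tag{11}$$

For $x=(1-A_{11})^{-1}A_{12}y$, the operator $A$ maps $(x,y)$ to $(x,A_{\rm eff}y)$. Thus $A_{\rm eff}$ is a contraction, and it is unitary if $A$ is.

## Supplementary Materials II: Bounds on eigenvectors and eigenphases

An event is *overwhelming* if it fails with probability $O(N^{-p})$ for every $p$. We use the standard bound

$$\mathbb P\bigl(|\langle u,\Lambda u\rangle|>t\|\Lambda\|_2/N\bigr)\le Ce^{-ct}$$

for a uniform unit vector $u\in\mathbb C^N$ and traceless $\Lambda$. By polarization, if $\mathrm{Tr}_BA=0$ and $\varphi\in\mathbb C^n\otimes\mathbb C^N$ is fixed, then

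$$\mathbb P\bigl(|\langle V\varphi,AV\varphi\rangle|>t\,\|\varphi\|^2\|A\|_2/N\bigr)\le Ce^{-ct}.\tag{12}$$

Define

$$\mathcal F(X)=W^\dagger XW-\Phi^*X .$$

Then $\mathrm{Tr}_B\mathcal F(X)=0$ and $\|\mathcal F(X)\|_2^2=N(|X|^2-|\Phi^*X|^2)$.

**Lemma 3.** *Let $A$ be deterministic with $\mathrm{Tr}_BA=0$. With overwhelming probability, the following hold for every orthonormal eigenbasis of $U$.*

*(i) Each arc of length $1/N$ contains at most $L$ eigenphases.*

*(ii) $|A_{ab}|\le L\|A\|_2/N$ for all $a,b$.*

*(iii) $|O_{ab}|\le CL|O|/\sqrt{Ng}$ for all $a,b$ and all traceless $O$.*

By linearity, (ii) holds simultaneously on any deterministic space of such $A$ of bounded dimension, with an extra constant factor.

*Proof. Step 1: a comparison inequality.* Let $\mathbf W$ be any unitary on $\mathbb C^n\otimes\mathbb C^N$. Put $\mathbf U=V\mathbf W$ and $r=1-1/N$. Let $\varphi=(1-r\mathbf U)^{-1}\xi$, with $\xi$ an independent standard complex Gaussian vector. The density of $\varphi$ is

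$$\pi^{-nN}\,\mathbb E\Bigl[|\det(1-r\mathbf U)|^2e^{-\|\varphi-rV\mathbf W\varphi\|^2}\Bigr].$$

The exponential depends only on the restriction of $V$ to an $n$-dimensional subspace. Conditionally on this restriction, $V=\tilde VV_0$ with $\tilde V$ Haar on a subspace of dimension $N-n$. By (11) and Lemma 1, the conditional mean of $|\det(1-r\mathbf U)|^2$ is at most $N^C$. The density is therefore at most $N^Ch(\varphi,\mathbf W\varphi)$, where

$$h(\varphi,\varphi')=\pi^{-nN}\,\mathbb E\,e^{-\|\varphi-rV\varphi'\|^2}.$$

The kernel $\mathbb E\,e^{2r\mathrm{Re}\langle\varphi,V\varphi'\rangle}$ is positive definite. Indeed, it equals the average of $e^{2r\mathrm{Re}\langle V'\varphi,V\varphi'\rangle}$ over independent $V,V'$. Hence, with $h_0(\varphi)=h(\varphi,\varphi)$,

$$h(\varphi,\mathbf W\varphi)^2\le h_0(\varphi)\,h_0(\mathbf W\varphi).$$

The function $h_0$ is $U(N)$-invariant. The Cauchy identity and the orthogonality of Schur functions give

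$$\int h_0=\mathbb E|\det(1-rV)|^{-2n}\le(1-r^2)^{-n^2}\le N^{n^2}.$$

By the Cauchy–Schwarz inequality, for every measurable set $\Omega$,

$$\mathbb P(\varphi\in\Omega)\le N^C\sup_{\varphi'}\mathbb P(V\varphi'\in\Omega)^{1/2}.\tag{13}$$

In the same way,

$$\mathbb E|\det(1-r\mathbf U)|^{-2}=\int h(\varphi,\mathbf W\varphi)\,d\varphi\le N^{n^2}.\tag{14}$$

*Step 2: proof of (i).* Put $y_a(\theta)=N^{-2}|1-re^{i(\theta_a-\theta)}|^{-2}\le1$ and $r'=1-2/N$. For $|z|=1$ we have $|1-rz|^2/r=|1-z|^2+(1-r)^2/r$. Comparing $r'$ with $r$ gives

$$e^{\sum_ay_a(\theta)/4}\le\prod_a(1+y_a)^{1/2}\le C\,\frac{|\det(1-r'e^{-i\theta}U)|}{|\det(1-re^{-i\theta}U)|}.$$

By Lemma 1 and (14), the right side has mean at most $N^C$. So, with overwhelming probability, $\sum_ay_a(\theta)\le(\log N)^2$ on a grid of spacing $1/N$. Since $y_a(\theta)\ge1/2$ when $|\theta_a-\theta|\le1/N$, this proves (i).

*Step 3: proof of (ii).* Take $\mathbf W=e^{-i\theta}W\oplus e^{-i\theta'}W$, with $\theta,\theta'$ on the grid, and write $\varphi=(\varphi_1,\varphi_2)$. Apply (12) and (13) to $|1\rangle\langle2|\otimes A$. With overwhelming probability,

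$$|\langle\varphi_1,A\varphi_2\rangle|\le(\log N)^2\|\varphi\|^2\|A\|_2/N .$$

By Markov's inequality, this is also overwhelming conditionally on $V$, for an overwhelming set of $V$.

Square the bound and average over $\xi$. The exceptional event is negligible because $\|\varphi\|\le N\|\xi\|$. Given $V$, the vectors $\varphi_1,\varphi_2$ are independent Gaussians, and Step 2 gives $\mathbb E_\xi\|\varphi\|^4\le CN^4(\log N)^4$. We obtain

$$\sum_{a,b}y_a(\theta)y_b(\theta')|A_{ab}|^2\le C(\log N)^8\|A\|_2^2/N^2 .$$

Choosing $\theta,\theta'$ next to $\theta_a,\theta_b$ proves (ii).

*Step 4: proof of (iii).* Since $V$ commutes with the small matrices, the eigenvalue equation gives

$$O_{ab}=\mathcal F(X)_{ab},\qquad X=\bigl(e^{i(\theta_b-\theta_a)}-\Phi^*\bigr)^{-1}O .\tag{15}$$

By (3), $|X|\le|O|/g$. Hence $|X|^2-|\Phi^*X|^2\le2|X||O|\le2|O|^2/g$. Now apply (ii) on the range of $\mathcal F$. ∎

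**Lemma 4.** *For large $N$, the spectrum of $U$ is almost surely simple. For each fixed $p$, with probability tending to one, $\sum_a\nu_a\theta_a\notin2\pi\mathbb Z$ for all nonzero integer vectors $\nu$ with $\sum_a|\nu_a|\le p$.*

*Proof.* Let $\sigma_a$ be the reduced state of $\psi_a$ on $B$. On the event (iii), uniformly in $a,b$,

$$\mathrm{tr}\,\sigma_a\sigma_b=\bigl|\mathrm{Tr}_B|\psi_a\rangle\langle\psi_b|\bigr|^2=\delta_{ab}/m+o(1).$$

Thus any $p$ of the $\sigma_a$ are linearly independent when $N$ is large.

By analyticity, the number of distinct eigenvalues is maximal for almost every $V$. At such a $V$, no eigenvalue splits under $V\mapsto e^{i\tau\Lambda}V$ with $\Lambda$ Hermitian. First-order perturbation theory then forces $\sigma_a=\sigma_b$ within each eigenspace. This is impossible for $a\ne b$ on the event (iii), which has positive probability. The maximal number is therefore $D$.

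The derivative of $\sum\nu_a\theta_a$ in the direction $\Lambda$ is $\sum\nu_a\mathrm{tr}\,\sigma_a\Lambda$. On the event (iii) it is nonzero for some $\Lambda$. Each resonance therefore meets that event in a null set. ∎

## Supplementary Materials III: Distribution of the eigenvectors and proof of Theorem 1(a)

We count eigenvectors by a Kac–Rice argument. This method was developed for Gaussian ensembles in Ref. [13]. Here we show that the components of one or two eigenvectors in $B$ form an asymptotically Haar-distributed frame.

**Notation.** For $k\in\{1,2\}$ and $\theta=(\theta^1,\dots,\theta^k)$, put

$$\mathbf W=\bigoplus_je^{-i\theta^j}W,\qquad\mathbf U=V\mathbf W .$$

Regard a $k$-tuple of unit vectors as an $n\times N$ matrix $\boldsymbol\psi$, with $n=km$. Write it as

$$\boldsymbol\psi=RQ,\qquad QQ^\dagger=1,\qquad R=(1/m+x)^{1/2},\qquad x=x^\dagger\in\mathcal M .$$

It is a tuple of eigenvectors with phases $\theta$ exactly when $\mathbf U\boldsymbol\psi=\boldsymbol\psi$.

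For $k=1$, call every $\theta$ *good*. For $k=2$, call $\theta$ good if

$$\mathrm{Re}\langle X,(1-e^{i\alpha}\Phi)X\rangle>\eta|X|^2\quad\text{for all }X\ne0,\qquad\alpha=\theta^2-\theta^1 .$$

If this fails, some unit $X$ has $|X-e^{i\alpha}\Phi X|^2\le2\eta$. Then $|\det(1-e^{i\alpha}\Phi)|\le C\sqrt\eta$. So the bad $\alpha$ lie in at most $m^2$ arcs of length $C\eta^{1/(2m^2)}$. By Lemma 3(i), with overwhelming probability,

$$\#\{\text{bad pairs of eigenphases}\}\le CD^2L\,\eta^{1/(2m^2)}.\tag{16}$$

For good $\theta$, condition (3) shows that $\mathbf W$ satisfies the hypotheses of Lemma 2.

Let $\mathcal B$ be the span of the $N\times N$ blocks of all the $\mathcal F(X)$. It consists of traceless matrices and has dimension at most $m^4$. Call $Q$ *typical* if its rows $q_i$ satisfy

$$|\langle q_i,\Lambda q_j\rangle|<L^2\|\Lambda\|_2/N\qquad\text{for all }i,j\text{ and all }0\ne\Lambda\in\mathcal B .$$

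A Haar frame is typical with overwhelming probability. By Lemma 3(ii) and (iii), with overwhelming probability every tuple of distinct eigenvectors has $x=o(1)$ and a typical frame.

**Lemma 5.** *Count the ordered $k$-tuples of eigenpairs with $\theta$ good, $Q$ typical and $|x|<1/(2m)$. Their expected distribution in $(\theta,Q)$, on functions invariant under the phases of the eigenvectors, is*

$$(1+o(1))\,D^k\,d\theta\,dQ .$$

*Here $d\theta$ and $dQ$ are the invariant probability measures, and the error is uniform. For these tuples $x=O(\zeta)$, where $\zeta=L^2N^{-\delta/2}$.*

*Proof. Step 1: the frame determines $x$.* For $n\times n$ matrices $Y,Y'$, define $\Delta_Q$ by

$$\mathbf W(YQ)\,[\mathbf W(Y'Q)]^\dagger=\boldsymbol\Phi(YY'^\dagger)+\Delta_Q(Y,Y').$$

Let $\boldsymbol{\mathcal F}$ be the analogue of $\mathcal F$ for $\mathbf W$. Then

$$\langle X,\Delta_Q(Y,Y')\rangle=\langle Y'Q,\boldsymbol{\mathcal F}(X^\dagger)\,YQ\rangle .$$

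In particular $\Delta_Q\in\mathcal M$, because $\boldsymbol{\mathcal F}(P_j)=0$.

For unit $Z\in\mathcal M$ and $X=(1-\boldsymbol\Phi^*)^{-1}Z$, we have

$$\|\boldsymbol{\mathcal F}(X^\dagger)\|_2^2\le2Nq(X)\le2N|X|\le2N^{2-\delta}.$$

The blocks of $\boldsymbol{\mathcal F}(X^\dagger)$ lie in $\mathcal B$. Hence, for typical $Q$,

$$|(1-\boldsymbol\Phi)^{-1}\Delta_Q(Y,Y')|\le C\zeta\,|Y||Y'|.\tag{17}$$

Write $\mathbf W(RQ)=R'Q'$ in polar form. An eigenvector tuple must have $R'=R$, that is,

$$x=(1-\boldsymbol\Phi)^{-1}\Delta_Q(R,R).$$

On the ball $|x|\le1/(2m)$, the matrix $R$ is a smooth function of $x$. By (17), the right side and its derivative are $O(\zeta)$. So there is exactly one solution $x(\theta,Q)$, and it is $O(\zeta)$. At this solution, the Jacobian of the map $x\mapsto R'^2-R^2$ has modulus

$$J_1=(1+o(1))\det\nolimits_{\mathcal M}(1-\boldsymbol\Phi).\tag{18}$$

The last determinant is positive, since $\boldsymbol\Phi$ preserves Hermiticity and $q>0$ on $\mathcal M\setminus\{0\}$.

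*Step 2: the counting formula.* In this step $N$ is fixed, and $c$ denotes constants depending only on $N,m,k$. Let $\mathcal T(\theta,\boldsymbol\psi)$ be continuous and phase invariant, with compact support in the open set described in the lemma. Put

$$J(\mathbf U)=\prod_j\|\mathrm{adj}(1-e^{-i\theta^j}U)\|^2 .$$

If $U$ has simple spectrum, then

$$\sum_{\rm tuples}\mathcal T=\lim_{\tau\to0}\frac{c}{\tau^{k(2D-1)}}\int d\theta\int d\boldsymbol\psi\;\mathcal T\;e^{-\|(1-\mathbf U)\boldsymbol\psi\|^2/\tau^2}J(\mathbf U),\tag{19}$$

where $\boldsymbol\psi$ ranges over the product of unit spheres.

To verify this for one factor, put $u_b=|1-e^{i(\theta_b-\theta)}|$ and let $u_a$ be the smallest. Then $J=\prod_{b\ne a}u_b^2$. The coordinates $(z_b)_{b\ne a}$ of $\psi$ in the eigenbasis are uniform in a ball. Their Gaussian integral gives $c\tau^{2D-2}/J$, and the $\theta$ integral gives one more factor $\tau$. Moreover,

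$$\sum_b|z_b|^2u_b^2\ge\tfrac12\Bigl(u_a^2+\sum_{b\ne a}|z_b|^2u_b^2\Bigr).$$

This bounds the expression under the limit uniformly in $U$ and $\tau$. By Lemma 4 and dominated convergence, we may average (19) over $V$.

In polar coordinates, $d\boldsymbol\psi=c\,(\det R^2)^{N-n}dx\,dQ$. For fixed $\boldsymbol\psi$ we have $\mathbf U\boldsymbol\psi=R'\tilde Q$, with $\tilde Q$ a Haar frame. At fixed $(\theta,Q)$, the integral over $(x,\tilde Q)$ concentrates at the unique zero $(x(\theta,Q),Q)$ of $R'\tilde Q-RQ$.

The derivative of this map at its zero is a composition. The first factor is the derivative of $(x,\tilde Q)\mapsto(R'^2-R^2,\tilde Q)$. The second is the derivative of the polar coordinates. Its Jacobian is therefore $c\,J_1(\det R^2)^{N-n}$, and the powers of $\det R^2$ cancel. The zero is nondegenerate uniformly on compact sets, so

$$\mathbb E\sum_{\rm tuples}\mathcal T=c\int d\theta\,dQ\;\mathcal T\;\frac{J_2}{J_1},\qquad J_2=\mathbb E\bigl[J(\mathbf U)\,\big|\,\tilde Q=Q\bigr].\tag{20}$$

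The integrand is evaluated at $x=x(\theta,Q)$. This identity of measures extends to all nonnegative measurable $\mathcal T$ on the open set.

*Step 3: evaluation of $J_2$.* Let $K$ be the span of the rows of $Q$. Conditionally on $\tilde Q=Q$, we have $V=\tilde VV_0$ with $\tilde V$ Haar on $K^\perp$. Here $V_0$ maps the rows of $Q'$ to those of $Q$, and can be chosen with $\mathrm{rank}(V_0-1)\le2n$.

The vectors $P_j\boldsymbol\psi$ are fixed by $V_0\mathbf W$ and by $\tilde V$. The quantity $J(\mathbf U)$ is $|\det(1-\mathbf U)|^2$ on their orthogonal complement. We apply (11) on that complement.

Identify $\mathbb C^n\otimes K$ with the matrices $YQ$. Since $Q'=R^{-1}\mathbf W(RQ)$, the compression of $V_0\mathbf W$ to this space is

$$Y\mapsto\mathbf W(YQ)\,Q'^\dagger=\bigl[\boldsymbol\Phi(YR)+\Delta_Q(Y,R)\bigr]R^{-1}.$$

In the variable $X=YR$ this is $X\mapsto\boldsymbol\Phi X+\Delta_Q(XR^{-1},R)$. Orthogonality to the $P_j\boldsymbol\psi$ becomes $X\in\mathcal M$. By (17), the first determinant in (11) equals $(1+o(1))\det_{\mathcal M}(1-\boldsymbol\Phi)$.

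The second determinant contains a unitary $\mathbf W_{\rm eff}$ on $\mathbb C^n\otimes K^\perp$ that commutes with the $P_j$. Extended by zero, it differs from $\mathbf W$ by an operator of bounded rank and norm. Its channel is therefore $\boldsymbol\Phi+O(1/N)$.

Since $q\ge N^{-1+\delta}|X|^2$ on $\mathcal M$, this perturbation preserves the hypotheses of Lemma 2. It changes $\det_{\mathcal M}(1-\boldsymbol\Phi)$ by a factor $1+o(1)$. Lemma 2 now gives

$$J_2=(1+o(1))\,\det\nolimits_{\mathcal M}(1-\boldsymbol\Phi)^2\,\frac{c_{N-n}}{\det_{\mathcal M}(1-\boldsymbol\Phi)} .$$

Together with (18), this shows that $J_2/J_1=(1+o(1))c_{N-n}$, independently of $(\theta,Q)$.

*Step 4: normalization.* By Lemma 3 and (16), the expected number of counted tuples is $(1+o(1))D^k$. The good and typical set has measure $1-o(1)$. This fixes the constant. ∎

**Proof of Theorem 1(a).** Let $X=(1-\Phi^*)^{-1}O$ and $A=\mathcal F(X)$. Then $A$ is Hermitian and traceless, and

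$$\|A\|_2^2=N\bigl(|X|^2-|X-O|^2\bigr)=N\langle O,GO\rangle=O(N/g).$$

Let $Q_j$ be the $j$th block of $m$ rows of $Q$. For a counted tuple, $R=m^{-1/2}+O(\zeta)$. Equation (15) and typicality give

$$O_{a_ja_j}=m^{-1}\langle Q_j,AQ_j\rangle+O\bigl(\zeta L^2/\sqrt{Ng}\bigr).$$

A Haar frame can be written as $Q=(\Xi\Xi^\dagger)^{-1/2}\Xi$, where $\Xi$ has independent complex Gaussian entries of variance $1/N$. With overwhelming probability, $\Xi\Xi^\dagger=1+O(L/\sqrt N)$. Replacing $Q_j$ by $\Xi_j$ then changes the last display by $o(1/\sqrt{Ng})$. The variables $m^{-1}\langle\Xi_j,A\Xi_j\rangle$ are independent and centered, with variance $\langle O,GO\rangle/(m^2N)$.

Put $\Sigma=\sum_aO_{aa}^2$. Lemma 5 with $k=1$ gives

$$\mathbb E\,\Sigma=\langle O,GO\rangle/m+o(1/g).$$

By Lemma 3(iii) and (16), the bad pairs, including $a=b$, contribute $O(L^5\eta^{1/(2m^2)}/g^2)=o(1/g^2)$ to $\Sigma^2$. Lemma 5 with $k=2$ therefore gives

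$$\mathbb E\,\Sigma^2=\bigl(\langle O,GO\rangle/m\bigr)^2+o(1/g^2).$$

Complements of overwhelming events are negligible throughout, since $\Sigma\le D|O|^2$. Chebyshev's inequality completes the proof. ∎

## Supplementary Materials IV: Time dependence of the RDM and the distance $d$

Let $c_a=\langle\psi_a,s\otimes\varphi_0\rangle=\langle u_a,\varphi_0\rangle$, where $u_a=(\langle s|\otimes1)\psi_a\in\mathbb C^N$. Put $p_a=|c_a|^2$. By Lemma 3(iii), uniformly in $a,b$,

$$\langle u_a,u_b\rangle=(\rho_0)_{ab}=\delta_{ab}/m+o(1).\tag{21}$$

**Proof of Theorem 1(b).** Since the spectrum is simple,

$$\langle O,\bar\rho\rangle=\langle\varphi_0,\Lambda\varphi_0\rangle,\qquad\Lambda=\sum_aO_{aa}|u_a\rangle\langle u_a| .$$

Use $\sum_aO_{aa}=0$ and the polarized form of Theorem 1(a). The mean over $\varphi_0$ is

$$\frac1N\sum_aO_{aa}\Bigl(\rho_0-\frac1m\Bigr)_{aa}=\frac1D\Bigl\langle O,G\Bigl(\rho_0-\frac1m\Bigr)\Bigr\rangle+o\Bigl(\frac1{Ng}\Bigr).$$

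The matrix $\Lambda$ is a compression of $\sum_aO_{aa}|\psi_a\rangle\langle\psi_a|$. The variance over $\varphi_0$ is thus at most $\|\Lambda\|_2^2/N^2\le\Sigma/N^2=O(1/(N^2g))$. ∎

**Proof of Theorem 1(c).** Take $|O|=1$. Then $\langle O,\rho(t)-\bar\rho\rangle=\mathcal Q(z)$ at $z_a=e^{i\theta_at}$, where

$$\mathcal Q(z)=\sum_{a\ne b}M_{ab}\bar z_az_b,\qquad M_{ab}=\bar c_aO_{ab}c_b\ \ (a\neq b),\qquad M_{aa}=0 .$$

By Lemma 4, with probability tending to one, each fixed time moment of $\mathcal Q$ equals its moment for independent uniform phases $z_a$. For such phases the variance is

$$\mathcal V=\sum_{a\ne b}p_ap_b|O_{ab}|^2 .$$

The mean of $p_{a_1}\cdots p_{a_l}$ over $\varphi_0$ is the permanent of the Gram matrix of the $u_{a_i}$, divided by $N(N+1)\cdots(N+l-1)$. For $l\le4$, Eq. (21) shows that it is $(1+o(1))D^{-l}$ for distinct indices and $O(D^{-l})$ in all cases.

Also $\sum_{a\ne b}|O_{ab}|^2=N-\Sigma=N(1+o(1))$ and $\sum_b|O_{ab}|^2\le1$. Overlapping index pairs in $\mathcal V^2$ therefore have total weight $O(D)=o(N^2)$. It follows that $D\mathcal V\to1/m$ in probability.

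With overwhelming probability,

$$\|M\|\le2\max_ap_a\le L/N=o(\sqrt{\mathcal V}).$$

The influence of each $z_a$ on $\mathcal Q$ is at most $2\|M\|^2=o(\mathcal V)$.

We now use the invariance principle [14]. Consider a multilinear polynomial of bounded degree in independent uniform phases, with all influences negligible compared with its variance. Its normalized law is asymptotically unchanged when the phases are replaced by standard complex Gaussians. Its $L^p$ norms are at most $C_p$ times its $L^2$ norm.

For Gaussian variables $\mathcal Q=\sum_ie_i(|\xi_i|^2-1)$, where $e_i$ are the eigenvalues of the traceless matrix $M$. Since $\max|e_i|=o(\sqrt{\mathcal V})$, this is asymptotically normal. All moments of $\sqrt D\,\mathcal Q$ therefore converge to those of a Gaussian of variance $1/m$. The method of moments proves the claim. ∎

**Proof of Theorem 2.** Apply Theorem 1(c) to linear combinations of the $\sigma_i^S$, which satisfy $\langle\sigma_i^S,\sigma_j^S\rangle=m\delta_{ij}$. The time distribution of $\sqrt D\,(\mathbf r(t)-\bar{\mathbf r})$ converges to that of a standard Gaussian vector $\boldsymbol\xi\in\mathbb R^3$.

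Put $\boldsymbol\mu=\sqrt D\,\bar{\mathbf r}$, and let $\mathbf u$ be the direction of $\boldsymbol\mu+\boldsymbol\xi$. Then, uniformly in $\mathbf n$,

$$d(\mathbf n)=\tfrac12\bigl(1-\mathbb E|\mathbf n\cdot\mathbf u|\bigr)+o(1).$$

To see this, pass to subsequences along which $\mathbf n$ converges and $\boldsymbol\mu$ either converges or tends to infinity. In the first case the integrand is bounded and continuous off one point. In the second case tightness suffices.

The density of $\mathbf u$, symmetrized under $\mathbf u\to-\mathbf u$, is an increasing function of $|\boldsymbol\mu\cdot\mathbf u|$. By the rearrangement inequality, $\mathbb E|\mathbf n\cdot\mathbf u|$ is largest for $\mathbf n\parallel\boldsymbol\mu$. In spherical coordinates this maximum is

$$\frac{e^{-\mu^2/2}}{\sqrt{2\pi}}\int_0^\infty e^{-\varrho^2/2}\int_0^\varrho2y\cosh(\mu y)\,dy\,d\varrho=1-\frac{1-e^{-\mu^2/2}}{\mu^2}.$$

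This proves (5). If $g\sqrt N\to\infty$, then (4) gives $\mu\to0$. The direction $\mathbf u$ becomes uniform, and $d(\mathbf n)\to1/4$. ∎

## Supplementary Materials V: Analysis of the two-qubit model

**The channel.** Put $U_0=e^{-iTH}$ and $\mathcal UX=U_0XU_0^\dagger$. Let $\mathcal D$ be the orthogonal projection $\mathcal DX=(X-\sigma_z^AX\sigma_z^A)/2$. For even $N\ge4$ and $\lambda\le1$,

$$\Phi=\mathcal U(1-\ell\mathcal D),\qquad\ell=1-\frac1N\sum_j\cos\Bigl(2\lambda\cos\frac{2\pi j}N\Bigr).$$

Here $\tfrac23\lambda^2\le\ell\le\lambda^2$ and $\ell=\lambda^2+O(\lambda^4)$.

Squaring $H$ gives

$$H^2=|\mathbf h|^2+\varepsilon^2+\omega_A^2+2H_2,\qquad H_2=\varepsilon\omega_z\sigma_z^A+\omega_A(\mathbf h\cdot\boldsymbol\sigma^S)\sigma_x^A .$$

We have $H_2^2=\varepsilon^2\omega_z^2+\omega_A^2|\mathbf h|^2$, and $\sigma_y^S\sigma_z^A$ anticommutes with $H$. So the spectrum of $H$ is $\pm E_1,\pm E_2$, with $0<E_1<E_2$ when $\varepsilon\omega_x\omega_A\ne0$. The conditions on $U_0$ therefore fail only for a discrete set of $T$.

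**Verification of (3).** First, only scalars commute with both $U_0$ and $\sigma_z^A$. Such a matrix commutes with $H$, because $U_0$ has simple spectrum. It is block diagonal in $\sigma_z^A$, and the term $\omega_A\sigma_x^A$ forces its two blocks to be equal. The common block commutes with $\mathbf h\cdot\boldsymbol\sigma\pm\varepsilon\sigma_z$, hence with $\sigma_x$ and $\sigma_z$.

Next suppose that $X\ne0$, $\mathcal DX=0$ and $e^{i\alpha}\mathcal UX=X$. Then $X^\dagger X$ is a scalar, so $X$ is invertible and $X^{-1}U_0X=e^{-i\alpha}U_0$. Since $\mathrm{tr}\,U_0\neq0$, we get $e^{i\alpha}=1$, and $X$ is a scalar. By compactness, for traceless $X$ and all $\alpha$,

$$|X-e^{i\alpha}\mathcal UX|^2+|\mathcal DX|^2\ge c|X|^2 .$$

It follows that

$$\begin{aligned}\mathrm{Re}\langle X,(1-e^{i\alpha}\Phi)X\rangle&=\tfrac12|X-e^{i\alpha}\Phi X|^2+\tfrac12(2\ell-\ell^2)|\mathcal DX|^2\\&\ge c\bigl(|X-e^{i\alpha}\mathcal UX|^2+\ell|\mathcal DX|^2\bigr)\ge c'\lambda^2|X|^2 .\end{aligned}$$

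This is the first condition in (3), with $g=c'\lambda^2$.

Since $\mathcal U$ is a fixed unitary, $|\mathrm{Im}\langle X,\mathcal UX\rangle|\le C|X-\mathcal UX|^2$. Hence

$$|\mathrm{Im}\langle X,\Phi X\rangle|\le C|X-\mathcal UX|^2+\ell|X|^2 .$$

The previous display at $\alpha=0$ now gives the second condition.

**The matrix $G$.** Let $\mathcal P$ project onto the traceless fixed points of $\mathcal U$. These form the three-dimensional space of traceless functions of $H$. On this space $\mathcal L=\mathcal P\mathcal D\mathcal P$ is positive definite. Block inversion of $1-\Phi=(1-\mathcal U)+\ell\,\mathcal U\mathcal D$ gives, as $\lambda\to0$,

$$G=\frac2{\lambda^2}\,\mathcal L^{-1}\mathcal P+O(1).$$

Direct multiplication gives

$$HH_2=\omega_A^2\,\mathbf h\cdot\boldsymbol\sigma^S+\varepsilon^2\omega_z\sigma_z^S+\varepsilon\omega_z(\mathbf h\cdot\boldsymbol\sigma^S)\sigma_z^A+\omega_A|\mathbf h|^2\sigma_x^A-\varepsilon\omega_A\omega_x\sigma_y^S\sigma_y^A .$$

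Thus $F=(HH_2-|\mathbf h|^2H)/(\varepsilon\omega_x)$ is a function of $H$. The three matrices

$$\mathcal DH=\omega_A\sigma_x^A,\qquad\mathcal DF=-\omega_A\sigma_y^S\sigma_y^A,\qquad\mathcal DH_2=\omega_A(\mathbf h\cdot\boldsymbol\sigma^S)\sigma_x^A$$

are nonzero and mutually orthogonal. Hence $H,F,H_2$ form a basis of $\mathrm{ran}\,\mathcal P$, and

$$\mathcal L^{-1}\mathcal PX=\sum_{Y\in\{H,F,H_2\}}\frac{\langle Y,X\rangle}{|\mathcal DY|^2}\,Y .$$

**Proof of Theorem 3.** We have

$$\langle\sigma_i^S,H\rangle=4h_i,\qquad\langle\sigma_i^S,F\rangle=4w_i,\qquad\langle\sigma_i^S,H_2\rangle=0,\qquad|\mathcal DH|^2=|\mathcal DF|^2=4\omega_A^2 .$$

If $\lambda\to0$, Eq. (4) with $D=4N$ gives $\bar{\mathbf r}=[\mathbf v+o(1)]/(2N\lambda^2\omega_A^2)$. Then $\sqrt D\,|\bar{\mathbf r}|$ equals (7) up to a factor $1+o(1)$, and Theorem 2 applies. If $\lambda$ stays bounded below, both $\sqrt D\,|\bar{\mathbf r}|$ and (7) tend to zero, and both give $1/4$ in (5). Passing to subsequences covers every sequence $\lambda$. The right side of (5) tends to zero exactly when $\mu\to\infty$. ∎

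**Comparison with $\|\Delta H\|$.** In the basis labeled by $\mathbf n$, the operator of Ref. [3] is $\Delta H=2\,\mathbf n\cdot\mathbf h+2\varepsilon n_z\sigma_z^A$. Its Frobenius norm is maximized by the leading eigenvector of $\mathbf h\mathbf h^{\mathsf T}+\varepsilon^2\hat{\mathbf z}\hat{\mathbf z}^{\mathsf T}$.

The principal axes of a symmetric matrix $M$ in the $xz$ plane satisfy $\cot2\phi=(M_{zz}-M_{xx})/(2M_{xz})$. For the matrix of the rule this gives $\chi=1$. For $M=\mathbf h\mathbf h^{\mathsf T}+\mathbf w\mathbf w^{\mathsf T}$ it gives Eq. (9).

With the parameters and units quoted in the text, the $2\times2$ block of $M$ has

$$\det M=\varepsilon^2,\qquad\mathrm{tr}\,M=9.25+4\varepsilon^2+5/\varepsilon^2 .$$

Hence $\det M/(\mathrm{tr}\,M)^2\le1/148$, and the ratio of its eigenvalues is below $0.01$ for every $\varepsilon$.
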